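\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Julia sets of automorphisms of H\'enon type]{On the nondifferentiability of Julia sets of polynomial automorphisms of $\C^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study entire curves of exponential type for a regular polynomial automorphism of $\C^k$, $k\ge2$, whose inverse has a single point of indeterminacy. As an application we prove that the forward Julia set of such a map is not a differentiable hypersurface at any one of its points. We also show that the harmonic measure of a linear slice of the filled Julia set is singular with respect to length. No hypothesis is made on hyperbolicity, connectivity or the Jacobian.
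\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Fatou \cite{Fa} says that the Julia set of a polynomial in one variable is a smooth curve only when it is a circle or a segment. Apart from these two cases, Zdunik \cite{Zd} showed that its harmonic measure is singular with respect to length. In several variables the corresponding object for a polynomial automorphism $f$ of $\C^k$ is the forward Julia set $J^+=\partial K^+$, where $K^\pm$ is the set of points with bounded orbit under $f^{\pm1}$. Here there is no evident counterpart of the circle, and the basic question is: {\it can $J^+$ be a smooth hypersurface, even locally?} The question is closely tied to that of the regularity of Fatou--Bieberbach domains. An attracting basin is biholomorphic to $\C^k$ \cite{RR}, and for a H\'enon map of $\C^2$ its boundary is all of $J^+$ \cite{BS2}. On the other hand, using a sequence of different automorphisms, Stens\o nes \cite{St} constructed a Fatou--Bieberbach domain with $C^\infty$ boundary.

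The first answer was given by Forn\ae ss--Sibony \cite{FS}, who observed that $J^+$ is not of class $C^1$ for a generic H\'enon map. Bedford--Kim \cite{BK} removed the genericity assumption. More recently, Cantat--Dujardin \cite{CD} proved that for a H\'enon map a holomorphic slice of $J^+$ is never a smooth, or even a rectifiable, curve. These results concern $\C^2$, where one multiplier of a periodic point and the Jacobian determine the other multiplier. We are not aware of a published analogue in higher dimensions.

Let $f$ have degree $d\ge2$. Denote by $I^+$ and $I^-$ the indeterminacy sets of $f$ and $f^{-1}$ in the hyperplane at infinity of $\PP^k$. Following Sibony \cite{Sib}, $f$ is called {\it regular} if $I^+\cap I^-=\emptyset$. We will say that $f$ is {\it of H\'enon type} if it is regular and $I^-$ is a single point. By \cite{FM}, every polynomial automorphism of $\C^2$ with positive entropy is conjugate to a map of H\'enon type. In $\C^k$, an example is the $(k-1)$-st iterate of the shift-like map \cite{BP}
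\begin{equation}\label{shift}
(z_1,\dots,z_k)\mapsto(z_2,\dots,z_k,\,p(z_k)+az_1),\qquad \deg p\ge2,\quad a\ne0.
\end{equation}

Our main result answers the question for this class, in every dimension and at every point:

\begin{thm}\label{t1}
Let $f$ be an automorphism of $\C^k$ of H\'enon type. There is a constant $\e>0$, depending only on $f$, such that no holomorphic map $\gamma$ from a neighborhood of $0\in\C$ to $\C^k$ has both of the following properties:
\begin{enumerate}
\item[(i)] $\gamma(\xi)\notin K^+$ for all small $\xi\neq0$ with $\e<\arg\xi<\pi-\e$;
\item[(ii)] $\dist\big(s,\gamma^{-1}(K^+)\big)\le\e|s|$ for all small real $s$.
\end{enumerate}
\end{thm}

Nothing is assumed about $\gamma$ in the lower half plane, and $\gamma^{-1}(K^+)$ need not contain a curve. For $J^+$ itself the theorem gives:

\begin{cor}\label{c1}
Let $f$ be of H\'enon type and let $x\in J^+$. Then $J^+$ does not coincide near $x$ with the graph, over a real hyperplane, of a continuous function which is differentiable at the point below $x$. In particular, no nonempty open subset of $J^+$ is a $C^1$ or a Lipschitz hypersurface.
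\end{cor}

We also obtain the analogue of the singularity theorem of Zdunik. If $L$ is a complex line whose point at infinity is not in $I^+$, then $K^+\cap L$ is compact. Let $\omega_L$ be the harmonic measure of $L\setminus K^+$ with pole at infinity, and let $\HH^1$ be the one dimensional Hausdorff measure.

\begin{thm}\label{t2}
Let $f$ be of H\'enon type and let $L$ be any complex line whose point at infinity is not in $I^+$. Then $\omega_L$ is singular with respect to $\HH^1$.
\end{thm}

Both theorems are deduced from a rigidity property of entire curves. Recall that a holomorphic map $\psi:\C\to\C^k$ is of {\it exponential type} if $|\psi(\xi)|\le Ce^{\sigma|\xi|}$ for some constants $C$ and $\sigma$.

\begin{thm}\label{t3}
Let $f$ be of H\'enon type. If $\psi:\C\to K^-$ is an entire curve of exponential type which is bounded on $\R$, then $\psi$ is constant.
\end{thm}

In one variable, the circle and the segment are the images of $\R$ under $e^{-i\xi}$ and $\cos\xi$. Theorem \ref{t3} says that an automorphism of H\'enon type has no curves of this kind. To prove it we normalize $\psi$ so that the B\"ottcher coordinate becomes $e^{-i\xi}$ along the curve, and we show that $e^{-i\xi}$ is then algebraic, of bounded degree, over the field generated by the components of $\psi$. Because $f^{-1}$ is polynomial, the same bound holds for all the roots $e^{-i\xi/d^n}$, which is impossible. Periodic points and their multipliers play no role.

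The idea of magnifying a flat piece of a Julia set by the dynamics goes back to Fatou, see also \cite{ES,BK,CD}. The algebraicity comes from a dimension count of the kind introduced by Siegel \cite{Si}, which also underlies the algebraicity criteria of Bost \cite{Bo}. Our argument does not cover regular automorphisms with $\dim I^->0$; see Remark \ref{r1}.

The sections are arranged as follows. In \S2 we recall the facts about the Green function and the B\"ottcher coordinate that are needed later. Theorem \ref{t3} is proved in \S3 and \S4. The first of these sections contains the normalization and the second contains the algebraic argument. In \S5 we prove Theorems \ref{t1} and \ref{t2} and their consequences.

\section{The Green function and the B\"ottcher coordinate}

From now on $f$ is an automorphism of $\C^k$ of H\'enon type and of degree $d\ge2$. The material of this section is standard, see \cite{Sib}, and \cite{HO} for $k=2$. We start with the Green function.

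\begin{thm}[\cite{Sib}]\label{green}
The limit $G=\lim_{n\to\infty}d^{-n}\log^+|f^n|$ exists and is a continuous plurisubharmonic function on $\C^k$. It satisfies $G\circ f=d\cdot G$ and $K^+=\{G=0\}$.
\end{thm}

Write $z=(z_1,z')$. After a linear change of coordinates, $I^-$ is the point at infinity of the $z_1$-axis. Let $F^+$ and $F^-$ be the homogeneous parts of top degree of $f$ and $f^{-1}$, so that $I^\pm$ is the zero set of $F^\pm$. Comparing degrees in $f^{-1}\circ f=f\circ f^{-1}=\mathrm{id}$, we get
\begin{equation}\label{top}
F^-\circ F^+=0,\qquad F^+\circ F^-=0.
\end{equation}
By the first identity, $F^+$ takes its values in the $z_1$-axis. By regularity $F^+(1,0)\ne0$, and after a dilation we may suppose that $F^+(1,0)=(1,0)$. Near $I^-$ we use the coordinates
$$
w=(w_1,w')=\Big(\frac1{z_1},\frac{z'}{z_1}\Big).
$$
For $R,\delta>0$ let
$$
\Delta=\{|w_1|<1/R,\ |w'|<\delta\},\qquad V=\{|z_1|>R,\ |z'|<\delta|z_1|\}.
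$$

\begin{prop}\label{bottcher}
For suitable $R$ and $\delta$ we have $f(V)\subset V$, and:
\begin{enumerate}
\item[(i)] There is a holomorphic function $H$ on $\Delta$ with $\frac12\le|H|\le\frac32$ such that $\phi(z)=z_1H(w(z))$ satisfies $G=\log|\phi|$ on $V$.
\item[(ii)] There is a constant $C$ such that $|w(z)|\le C|z_1|^{-1/d}$ for all $z\in f(V)$.
\end{enumerate}
\end{prop}

\begin{proof}
We can write
$$
f(z)=\big(z_1^d(1+h(w)),\ z_1^{d-1}g(w)\big),
$$
where $h$ and $g$ are polynomial and $h(0)=0$. In the coordinates $w$ the map $f$ is therefore given by
$$
\hat f(w)=\frac{\big(w_1^d,\ w_1g(w)\big)}{1+h(w)}.
$$
Take $\delta$ small and then $R$ large. Then $|h|\le\frac12$ on $\overline\Delta$ and $\hat f(\Delta)\subset\Delta$, so that $f(V)\subset V$. Using principal branches, put
$$
H=\prod_{j\ge0}\big(1+h\circ\hat f^{\,j}\big)^{1/d^{j+1}}.
$$
The exponents add up to $1/(d-1)\le1$, and (i) follows from the definition of $G$. If $z=f(y)$ with $y\in V$, then $|w(z)|\le C'/|y_1|$ and $|z_1|\le\frac32|y_1|^d$. This gives (ii).
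\end{proof}

We will also use the following filtration.

\begin{prop}\label{filtration}
There are a closed set $A\subset\C^k$ and constants $C_0,T>0$ with the following properties:
\begin{enumerate}
\item[(i)] $A\setminus V$ is bounded, and for all $z\in A$,
$$
|z|\le C_0e^{G(z)},\qquad G(z)\le\log^+|z|+C_0.
$$
\item[(ii)] If $X\subset\C^k$ is compact, then $f^n(X)\subset A$ for all large $n$.
\item[(iii)] $z\in K^-$ if and only if $f^{-m}(z)\in A$ for all $m\ge0$.
\item[(iv)] If $z\in K^-$ and $G(z)\ge T$, then $z\in f(V)$.
\item[(v)] $G$ is pluriharmonic on $\C^k\setminus K^+$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W=\{|z'|>\frac\delta2|z_1|,\ |z|>R'\}$ and $A=\C^k\setminus W$. Then $A\setminus V$ is bounded, and (i) follows from Proposition \ref{bottcher}(i).

On the cone $\{|z'|\ge\frac\delta2|z_1|\}$ the map $F^-$ vanishes only at the origin. By (\ref{top}) its values are zeros of $F^+$. Since $|h|\le\frac12$ on $\overline\Delta$, the nonzero zeros of $F^+$ satisfy $|z'|>\delta|z_1|$. Also $\deg f^{-1}\ge2$. So if $R'$ is large enough, then
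\begin{equation}\label{backward}
f^{-1}(W)\subset W\qquad\text{and}\qquad|f^{-1}(z)|\ge2|z|\quad\text{for }z\in W.
\end{equation}
If $f^n(x)\in W$, then $|x|>2^nR'$ by (\ref{backward}). This proves (ii).

By (\ref{backward}) again, $K^-\subset A$, and $K^-$ is invariant under $f^{-1}$. Conversely, if $f^{-m}(z)\in A$ for all $m\geq 0$, then $|f^{-m}(z)|\le C_0e^{G(z)}$ by (i). This proves (iii).

Choose $T$ so that $G<T/d$ on $A\setminus V$. If $z\in K^-$ and $G(z)\ge T$, then $f^{-1}(z)\in A$ and $G(f^{-1}(z))\ge T/d$. Hence $f^{-1}(z)\in V$, which is (iv). In the same way, by (ii), the orbit of any point with $G>0$ enters $V$. Since $G=\log|\phi|$ on $V$ and $G\circ f=d\cdot G$, we obtain (v).
\end{proof}

\section{Entire curves of exponential type (I)}

Throughout \S3 and \S4 we write $\xi=s+it$ with $s,t\in\R$. In this section we reduce Theorem \ref{t3} to the case of a curve along which $G$ is linear on the upper half plane. All the entire curves in this paper are obtained from the next lemma.

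\begin{lem}\label{compact}
Let $\psi_j:\{|\xi|<R_j\}\to\C^k$ be holomorphic maps, with $R_j\to\infty$. Assume that:
\begin{enumerate}
\item[(a)] $f^{-m}\circ\psi_j$ takes its values in $A$ for $0\le m\le j$;
\item[(b)] for each compact subset of $\C$, the functions $G\circ\psi_j$ with $j$ large are uniformly bounded on it.
\end{enumerate}
Then a subsequence of $\psi_j$ converges locally uniformly to an entire curve $\psi:\C\to K^-$. Along this subsequence $G\circ\psi_j\to G\circ\psi$ locally uniformly.
\end{lem}

\begin{proof}
By Proposition \ref{filtration}(i) the maps $\psi_j$ are locally uniformly bounded, so a subsequence converges to an entire curve $\psi$. As $A$ is closed, $f^{-m}\circ\psi$ takes its values in $A$ for every $m\ge0$. Hence $\psi(\C)\subset K^-$ by Proposition \ref{filtration}(iii). The last statement holds because $G$ is continuous.
\end{proof}

Let $b\ge0$. We say that an entire curve $\psi:\C\to K^-$ is {\it $b$-normalized} if
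\begin{equation}\label{normalized}
G(\psi(\xi))=t\quad\text{for }t\ge0,\qquad G(\psi(\xi))\le b|t|\quad\text{for }t\le0.
\end{equation}

\begin{prop}\label{reduction}
Suppose that $K^-$ contains a nonconstant entire curve of exponential type which is bounded on $\R$. Then there is a $b$-normalized curve for some $b\ge0$.
\end{prop}

\begin{proof}
Let $\psi$ be the given curve. By the Phragm\'en--Lindel\"of theorem, $|\psi(\xi)|\le Ce^{\sigma|t|}$ for some $C$ and $\sigma$. The function $u=G\circ\psi$ is nonnegative and subharmonic. By Proposition \ref{filtration}(i),
$$
\mu(t)=\sup_{s\in\R}u(s+it)
$$
is finite and grows at most linearly. By the three lines theorem, $\mu$ is convex. Hence the limits
$$
a=\lim_{t\to+\infty}\frac{\mu(t)}{t},\qquad b=\lim_{t\to-\infty}\frac{\mu(t)}{|t|}
$$
exist and are finite and nonnegative, and
\begin{equation}\label{convex}
\mu(t)\le\mu(0)+\max(at,-bt).
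\end{equation}
If $a=b=0$, then $u$ is bounded. Then $\psi$ is bounded by Proposition \ref{filtration}(i), and so it is constant. Thus one of $a$, $b$ is positive. After multiplying $\xi$ by a nonzero real number we may assume that $a=1$.

Choose $s_n\in\R$ with $u(s_n+id^n)\ge\mu(d^n)-1$, and define
$$
\psi_n(\xi)=f^{-n}\big(\psi(s_n+d^n\xi)\big).
$$
These curves lie in $K^-$, and $G(\psi_n(\xi))=d^{-n}u(s_n+d^n\xi)$. By (\ref{convex}) and the choice of $s_n$,
$$
G(\psi_n(\xi))\le d^{-n}\mu(0)+\max(t,-bt),\qquad\lim_{n\to\infty}G(\psi_n(i))=1.
$$
Lemma \ref{compact} gives a limit curve $\psi_\infty:\C\to K^-$ with $G\circ\psi_\infty\le\max(t,-bt)$ and $G(\psi_\infty(i))=1$. The subharmonic function $G\circ\psi_\infty-t$ is nonpositive on the upper half plane and is zero at $i$. So it vanishes identically there, and $\psi_\infty$ is $b$-normalized.
\end{proof}

Next we record how a normalized curve behaves at infinity.

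\begin{lem}\label{asymptotic}
Let $\psi=(\psi_1,\dots,\psi_k)$ be $b$-normalized. There are constants $C>0$ and $c\in\C$, $|c|=1$, such that:
\begin{enumerate}
\item[(i)] $|\psi(\xi)|\le Ce^{t}$ for $t\ge0$, and $|\psi(\xi)|\le Ce^{b|t|}$ for $t\le0$.
\item[(ii)] For $t>T$ we have $\psi(\xi)\in V$,
$$
\phi(\psi(\xi))=ce^{-i\xi}\qquad\text{and}\qquad|w(\psi(\xi))|\le Ce^{-t/d}.
$$
\item[(iii)] For every $n\ge0$, the curve $\xi\mapsto f^{-n}(\psi(d^n\xi))$ is $b$-normalized.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from (\ref{normalized}) and Proposition \ref{filtration}(i). For $t>T$ we have $\psi(\xi)\in f(V)$ by Proposition \ref{filtration}(iv). On this half plane the holomorphic function $e^{i\xi}\phi(\psi(\xi))$ has modulus one, so it is constant. Moreover $|\psi_1(\xi)|\ge\frac23e^t$, and the bound on $w$ follows from Proposition \ref{bottcher}(ii). Part (iii) follows from $G\circ f^{-n}=d^{-n}G$ and the invariance of $K^-$.
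\end{proof}

\section{Entire curves of exponential type (II)}

In this section we show that normalized curves do not exist. For an entire curve $\psi$, let $\C(\psi)$ be the subfield generated by $\C$ and the components of $\psi$ in the field of meromorphic functions on $\C$. Let $\mathcal P_m$ be the space of polynomials on $\C^k$ of degree at most $m$, and put
$$
\chi(m)=\dim\{P\circ\psi:\ P\in\mathcal P_m\}.
$$
This is the affine Hilbert function of the Zariski closure of $\psi(\C)$. For large $m$ it is a polynomial in $m$, of some degree $\ell\le k$. Therefore
\begin{equation}\label{hilbert}
\lim_{m\to\infty}\frac{\chi(N_m)}{\chi(m)}=\kappa^\ell\qquad\text{whenever}\qquad\lim_{m\to\infty}\frac{N_m}{m}=\kappa>0.
\end{equation}
The degree of the Zariski closure does not appear in (\ref{hilbert}). This is the reason why the bound in the following proposition is the same for all $b$-normalized curves.

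\begin{prop}\label{algebraic}
Let $\psi$ be $b$-normalized. Then $e^{-i\xi}$ is algebraic over $\C(\psi)$, of degree at most $D_0=\big(d(1+b)\big)^k$.
\end{prop}

\begin{proof}
Suppose that the functions $e^{-ij\xi}$, $0\le j<D$, are linearly independent over $\C(\psi)$. We have to show that $D\le D_0$. Fix $m\ge1$, and let $N$ be the least integer with
\begin{equation}\label{N}
N\ge d\big((1+b)m+D\big).
\end{equation}
We claim that
\begin{equation}\label{count}
D\,\chi(m)\le\chi(N).
\end{equation}

Choose a subspace $\mathcal Q\subset\mathcal P_m$ of dimension $\chi(m)$ on which $P\mapsto P\circ\psi$ is injective. Given $\mathbf P=(P_0,\dots,P_{D-1})\in\mathcal Q^D$, we have on $V$
\begin{equation}\label{theta}
\sum_{j=0}^{D-1}\phi(z)^jP_j(z)=z_1^{m+D}\,\theta(w(z)),
\end{equation}
where
$$
\theta(w)=\sum_{j=0}^{D-1}w_1^{D-j}H(w)^j\cdot w_1^mP_j\Big(\frac1{w_1},\frac{w'}{w_1}\Big).
$$
The last factor of each term is a polynomial in $w$, so $\theta$ is holomorphic on $\Delta$. Let $\theta_N$ be the Taylor polynomial of $\theta$ of order $N$ at $w=0$. Then
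$$
Q(z)=z_1^N\,\theta_N(w(z))
$$
belongs to $\mathcal P_N$. The map $\mathbf P\mapsto Q\circ\psi$ is linear, from a space of dimension $D\chi(m)$ to a space of dimension $\chi(N)$.

Assume that (\ref{count}) fails. Then there is $\mathbf P\ne0$ with $Q\circ\psi\equiv0$. With $c$ as in Lemma \ref{asymptotic}, consider the entire function
$$
E(\xi)=\sum_{j=0}^{D-1}c^je^{-ij\xi}P_j(\psi(\xi)).
$$
The functions $P_j\circ\psi$ are not all zero, so $E\not\equiv0$ by the assumed independence.

For $t>T$, Lemma \ref{asymptotic}(ii) shows that $E(\xi)$ is the value of (\ref{theta}) at $z=\psi(\xi)$. Also $\theta_N(w(\psi(\xi)))=0$, and $w(\psi(\xi))\to0$ as $t\to+\infty$, uniformly in $s$. Hence for all large $t$ and all $s$,
\begin{equation}\label{upper}
|E(\xi)|\le C_1|\psi_1(\xi)|^{m+D}\,|w(\psi(\xi))|^{N+1}\le C_2\exp\Big(\Big(m+D-\frac{N+1}{d}\Big)t\Big).
\end{equation}
By Lemma \ref{asymptotic}(i), $E$ is bounded on every horizontal strip. Since $|e^{-i\xi}|=e^t$, the same lemma gives
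\begin{equation}\label{lower}
|E(\xi)|\le C_3e^{bm|t|}\qquad\text{for }t\le0.
\end{equation}
By (\ref{N}), (\ref{upper}) and (\ref{lower}), the entire function $e^{-ibm\xi}E(\xi)$ is bounded and tends to zero as $t\to+\infty$. By Liouville's theorem $E\equiv0$. This contradiction proves (\ref{count}).

Now let $m\to\infty$ with $D$ fixed. Then $N/m\to d(1+b)$. By (\ref{hilbert}) and (\ref{count}), we conclude that $D\le(d(1+b))^\ell\le D_0$.
\end{proof}

We can now prove Theorem \ref{t3}.

\begin{thm}\label{rigidity}
Every entire curve $\psi:\C\to K^-$ of exponential type which is bounded on $\R$ is constant.
\end{thm}

\begin{proof}
If not, by Proposition \ref{reduction} there is a $b$-normalized curve, which we again call $\psi$. Let $\mathbb F=\C(\psi)$. Since $f$ and $f^{-1}$ are both polynomial,
\begin{equation}\label{samefield}
\C(f^{-n}\circ\psi)=\mathbb F\qquad\text{for all }n\ge0.
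\end{equation}
By Lemma \ref{asymptotic}(iii), Proposition \ref{algebraic} applies to the curve $f^{-n}(\psi(d^n\xi))$, with the same $b$. Substituting $\xi/d^n$ for $\xi$ in its conclusion and using (\ref{samefield}), we find that
$$
\big[\,\mathbb F(e^{-i\xi/d^n}):\mathbb F\,\big]\le D_0\qquad\text{for all }n\ge0.
$$
The fields $\mathbb F(e^{-i\xi/d^n})$ increase with $n$, so they are all contained in one of them, say $\mathbb F'$. The field $\mathbb F'$ is finitely generated over $\C$. Hence so is every subfield of $\mathbb F'$ containing $\C$, and in particular so is
$$
\bigcup_{n\ge0}\C(e^{-i\xi/d^n}).
$$
But this union is strictly increasing, because $\C(e^{-i\xi/d^n})$ has degree $d^n$ over $\C(e^{-i\xi})$. A strictly increasing union of fields is not finitely generated, and the theorem follows.
\end{proof}

\begin{rem}\label{r1}
The assumption that $I^-$ is a point enters through Proposition \ref{bottcher}. It gives a holomorphic function $\phi$ with $G=\log|\phi|$ near $I^-$, and it forces a normalized curve to tend to a single point at an exponential rate. Both facts are used in (\ref{upper}). We do not know whether Theorem \ref{rigidity} holds for regular automorphisms with $\dim I^->0$.
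\end{rem}

\section{Nondifferentiability}

We first show that $G$ vanishes to order greater than one wherever $K^+$ clusters along a real line.

\begin{prop}\label{decay}
There is a constant $\eta>0$, depending only on $f$, with the following property. Let $\gamma$ be a holomorphic map from a neighborhood of $0\in\C$ to $\C^k$ such that
$$
\dist\big(s,\gamma^{-1}(K^+)\big)\le\eta|s|\qquad\text{for all small real }s.
$$
Then $G(\gamma(\xi))=O(|\xi|^{1+\eta})$ as $\xi\to0$.
\end{prop}

\begin{proof}
Suppose that the statement fails for $\eta=1/j$, for every $j\ge1$. Then there are maps $\gamma_j$, holomorphic near closed discs $\{|\xi|\le\rho_j\}$, such that
\begin{equation}\label{thick}
\dist\big(s,\gamma_j^{-1}(K^+)\big)\le|s|/j\qquad\text{for }-\rho_j\le s\le\rho_j,
\end{equation}
and such that $S_j(r)/r^{1+1/j}$ is unbounded as $r\to0$, where
$$
S_j(r)=\max_{|\xi|\le r}G(\gamma_j(\xi)).
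$$
Taking $s=0$ in (\ref{thick}) gives $\gamma_j(0)\in K^+$. So $S_j(r)\to0$ as $r\to0$.

Fix $j$. For a large number $\Lambda$, let $r_j$ be the largest $r\in(0,\rho_j]$ with $S_j(r)=\Lambda r^{1+1/j}$. Then $S_j(r_j)>0$ and
\begin{equation}\label{peak}
S_j(r)\le(r/r_j)^{1+1/j}\,S_j(r_j)\qquad\text{for }r_j\le r\le\rho_j.
\end{equation}
Let $n_j$ be the integer with $1\le d^{n_j}S_j(r_j)<d$. As $\Lambda\to\infty$ we have $r_j\to0$ and $n_j\to\infty$. By Proposition \ref{filtration}(ii), we can therefore choose $\Lambda$ so large that $r_j\le\rho_j/j$ and
$$
f^n\big(\gamma_j(\{|\xi|\le\rho_j\})\big)\subset A\qquad\text{for all }n\ge n_j-j.
$$

Define $\psi_j(\xi)=f^{n_j}(\gamma_j(r_j\xi))$ for $|\xi|<\rho_j/r_j$. By (\ref{peak}),
$$
G(\psi_j(\xi))\le d\cdot\max(1,|\xi|)^{1+1/j},\qquad\max_{|\xi|\le1}G(\psi_j(\xi))\ge1.
$$
Thus Lemma \ref{compact} applies. It gives an entire curve $\psi:\C\to K^-$ with
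$$
G(\psi(\xi))\le d\cdot\max(1,|\xi|),\qquad\max_{|\xi|\le1}G(\psi(\xi))\ge1.
$$
By (\ref{thick}), every real number is a limit of zeros of the functions $G\circ\psi_j$. Since the convergence is locally uniform, $G\circ\psi=0$ on $\R$. In particular $\psi$ is not constant. By Proposition \ref{filtration}(i), $\psi$ is of exponential type and is bounded on $\R$. This contradicts Theorem \ref{rigidity}.
\end{proof}

Theorem \ref{t1} follows by comparing this with a lower bound for $G$ in a sector.

\begin{thm}\label{main}
There is $\e>0$, depending only on $f$, such that no holomorphic map $\gamma$ from a neighborhood of $0$ to $\C^k$ satisfies both (i) and (ii) of Theorem \ref{t1}.
\end{thm}

\begin{proof}
Let $\eta$ be as in Proposition \ref{decay}. Choose $0<\e<\min(\eta,1)$ so small that
$$
\alpha=\frac{\pi}{\pi-2\e}<1+\eta.
$$
Suppose that $\gamma$ satisfies (i) and (ii), and let $u=G\circ\gamma$. By (ii) and Proposition \ref{decay}, $u(\xi)=O(|\xi|^{1+\eta})$.

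By (i) and Proposition \ref{filtration}(v), $u$ is positive and harmonic on a sector $\{0<|\xi|<\rho,\ \e<\arg\xi<\pi-\e\}$. The map $\xi\mapsto i(\xi/i)^\alpha$ takes this sector onto a half disc. Harnack's inequality, applied in a disc inside the half disc and tangent to $\R$ at $0$, gives $u(ir)\ge c_1r^\alpha$ for small $r>0$ and some $c_1>0$. Since $\alpha<1+\eta$, the two estimates are incompatible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Suppose that $J^+$ is such a graph near $x$. Then in a suitable neighborhood $U$ of $x$ we have $J^+=\{\rho=0\}$, where $\rho$ is continuous, the sets $\{\rho>0\}$ and $\{\rho<0\}$ are connected, and
$$
\rho(x+y)=\im\lambda(y)+o(|y|)
$$
for a nonzero complex linear form $\lambda$. Each of the two connected sets is disjoint from $\partial K^+$, so it lies in $K^+$ or in the complement of $K^+$. They cannot both lie in $K^+$, since $x\in\partial K^+$. Changing the sign of $\rho$ if necessary, we may assume that $\{\rho>0\}$ is disjoint from $K^+$.

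Choose $v$ with $\lambda(v)=1$ and let $\gamma(\xi)=x+\xi v$. Then $\rho(\gamma(\xi))=\im\xi+o(|\xi|)$, so (i) of Theorem \ref{t1} holds. For small real $s\neq0$, the function $\rho\circ\gamma$ changes sign on the segment from $s-i\e|s|$ to $s+i\e|s|$. So (ii) holds as well, contrary to Theorem \ref{main}. The last statement of the corollary follows because a Lipschitz function is differentiable almost everywhere.
\end{proof}

We turn to harmonic measure, for which we need two known results. Let $\omega$ be the harmonic measure of a plane domain with nonpolar complement.
\begin{enumerate}
\item[(W)] (Wolff \cite{Wo}.) The measure $\omega$ is carried by a set of $\sigma$-finite $\HH^1$ measure.
\item[(R)] (Azzam--Hofmann--Martell--Mayboroda--Mourgoglou--Tolsa--Volberg \cite[Theorem 1.1]{AHM}.) If $B$ is a Borel subset of the boundary with $\HH^1(B)<\infty$, and $\omega|_B$ is absolutely continuous with respect to $\HH^1$, then $\omega$-almost all of $B$ is covered by countably many rotated Lipschitz graphs.
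\end{enumerate}
Harmonic measures with different poles are mutually absolutely continuous, so these statements apply with the pole at infinity.

\begin{thm}\label{singular}
Let $L$ be a complex line whose point at infinity is not in $I^+$. Then $\omega_L$ is singular with respect to $\HH^1$.
\end{thm}

\begin{proof}
Parametrize $L$ by $\gamma(\xi)=x+\xi v$, where $F^+(v)\ne0$, and let $u=G\circ\gamma$. For large $|\xi|$ we have $f(\gamma(\xi))=\xi^dF^+(v)+O(|\xi|^{d-1})\in V$. Hence $u(\xi)=\log|\xi|+O(1)$. The function $u$ is continuous, vanishes on the compact set $\gamma^{-1}(K^+)$, and is positive and harmonic off it. The complement of this set is connected by the maximum principle. Thus $u$ is the Green function of the complement with pole at infinity, and $\omega=\omega_L$ is the Riesz measure of $u$.

Suppose that $\omega$ is not singular. Then it is absolutely continuous with respect to $\HH^1$ on some Borel set of positive $\omega$-measure. By (W) and (R), we can shrink this set to a Borel subset $B$ of a single Lipschitz graph, still with $\omega(B)>0$. Write $\omega|_B=\vartheta\,\HH^1|_B$. At $\omega$-almost every point of $B$, the following hold \cite[Chapters 2 and 16]{Ma}: the graph has a tangent line; the point is a Lebesgue point of $\vartheta\mathbf 1_B$ on the graph, with a finite positive value; and $B$ has density one with respect to $\omega$. Move such a point to the origin and rotate, so that its tangent line is $\R$. Then for some $\vartheta_0>0$,
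\begin{equation}\label{tangent}
\frac1r\,\omega(r\,\cdot)\longrightarrow\vartheta_0\,\HH^1|_\R\qquad\text{weakly as }r\to0.
\end{equation}

In particular $u(0)=0$, and $\omega(\{|\xi|\le r\})\le C_1r$ for all $r>0$. By Jensen's formula, the mean of $u$ on the circle $|\xi|=r$ is at most $C_1r$. Since $u$ is nonnegative and subharmonic, it follows that $u(\xi)\le C_2|\xi|$.

Choose integers $n_j\ge 2j$ such that $f^n(\gamma(\{|\xi|\le1\}))\subset A$ for all $n\ge n_j-j$, and define
$$
\psi_j(\xi)=f^{n_j}\big(\gamma(d^{-n_j}\xi)\big),\qquad|\xi|<d^{n_j}.
$$
Then $G(\psi_j(\xi))=d^{n_j}u(d^{-n_j}\xi)\le C_2|\xi|$. By Lemma \ref{compact} we obtain an entire curve $\psi:\C\to K^-$ with $G(\psi(\xi))\le C_2|\xi|$. By (\ref{tangent}), the Riesz measure of $G\circ\psi$ is $\vartheta_0\HH^1|_\R$. So $\psi$ is not constant. Since $G\circ\psi$ is harmonic wherever it is positive, it vanishes on $\R$. By Proposition \ref{filtration}(i), $\psi$ is of exponential type and is bounded on $\R$. This contradicts Theorem \ref{rigidity}.
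\end{proof}

The set $K^+$ does not change when $f$ is replaced by an iterate, so these results hold for the maps (\ref{shift}). For $k=2$, combining Corollary \ref{c1} with the equality of $J^+$ and the boundary of any attracting basin \cite{BS2}, we get:

\begin{cor}\label{c2}
The boundary of an attracting basin of a polynomial automorphism of $\C^2$ with positive entropy is not a differentiable graph, in the sense of Corollary \ref{c1}, at any of its points.
\end{cor}

Finally, Proposition \ref{decay} gives a uniform gap for the multipliers of certain saddles.

\begin{cor}\label{c3}
Let $\eta$ be as in Proposition \ref{decay}. Let $\gamma$ be a nonconstant entire curve with $f^n(\gamma(\xi))=\gamma(\lambda\xi)$, where $n\ge1$ and $|\lambda|>1$. If $\gamma(\R)\subset K^+$, then
$$
\frac1n\log|\lambda|\le\frac{\log d}{1+\eta}.
$$
In particular, this bound holds for the unstable multiplier $\lambda$ of every real saddle of period $n$ of a real H\'enon map whose real unstable manifold is bounded.
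\end{cor}

\begin{proof}
The backward orbit of each point of $\gamma(\C)$ converges to the cycle of $\gamma(0)$, so $\gamma(\C)\subset K^-$. As $\gamma$ is unbounded, Proposition \ref{filtration}(i) gives a point $\xi_0$ with $G(\gamma(\xi_0))>0$. By Proposition \ref{decay},
$$
d^{-nj}\,G(\gamma(\xi_0))=G(\gamma(\lambda^{-j}\xi_0))\le C|\lambda|^{-j(1+\eta)}
$$
for all large $j$, and the inequality follows. For the last statement, take for $\gamma$ the linearizing parametrization of the unstable manifold which is real on $\R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHM} J. Azzam, S. Hofmann, J. M. Martell, S. Mayboroda, M. Mourgoglou, X. Tolsa and A. Volberg, {\it Rectifiability of harmonic measure}, Geom. Funct. Anal. {\bf 26} (2016), 703--728.

\bibitem{BK} E. Bedford and K. Kim, {\it No smooth Julia sets for polynomial diffeomorphisms of $\C^2$ with positive entropy}, J. Geom. Anal. {\bf 27} (2017), 3085--3098.

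\bibitem{BP} E. Bedford and V. Pambuccian, {\it Dynamics of shift-like polynomial diffeomorphisms of $\C^N$}, Conform. Geom. Dyn. {\bf 2} (1998), 45--55.

\bibitem{BS2} E. Bedford and J. Smillie, {\it Polynomial diffeomorphisms of $\C^2$. II. Stable manifolds and recurrence}, J. Amer. Math. Soc. {\bf 4} (1991), 657--679.

\bibitem{Bo} J.-B. Bost, {\it Algebraic leaves of algebraic foliations over number fields}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 93} (2001), 161--221.

\bibitem{CD} S. Cantat and R. Dujardin, {\it Some rigidity results for polynomial automorphisms of $\C^2$}, arXiv:2411.10339.

\bibitem{ES} A. Eremenko and S. van Strien, {\it Rational maps with real multipliers}, Trans. Amer. Math. Soc. {\bf 363} (2011), 6453--6463.

\bibitem{Fa} P. Fatou, {\it Sur les \'equations fonctionnelles}, Bull. Soc. Math. France {\bf 47} (1919), 161--271; {\bf 48} (1920), 33--94, 208--314.

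\bibitem{FS} J. E. Forn\ae ss and N. Sibony, {\it Complex H\'enon mappings in $\C^2$ and Fatou--Bieberbach domains}, Duke Math. J. {\bf 65} (1992), 345--380.

\bibitem{FM} S. Friedland and J. Milnor, {\it Dynamical properties of plane polynomial automorphisms}, Ergodic Theory Dynam. Systems {\bf 9} (1989), 67--99.

\bibitem{HO} J. H. Hubbard and R. W. Oberste-Vorth, {\it H\'enon mappings in the complex domain. I}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 79} (1994), 5--46.

\bibitem{Ma} P. Mattila, {\it Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.\bibitem{RR} J.-P. Rosay and W. Rudin, {\it Holomorphic maps from $\C^n$ to $\C^n$}, Trans. Amer. Math. Soc. {\bf 310} (1988), 47--86.

\bibitem{Sib} N. Sibony, {\it Dynamique des applications rationnelles de $\PP^k$}, Panor. Synth\`eses {\bf 8}, Soc. Math. France, 1999, 97--185.

\bibitem{Si} C. L. Siegel, {\it Meromorphe Funktionen auf kompakten analytischen Mannigfaltigkeiten}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. IIa (1955), 71--77.

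\bibitem{St} B. Stens\o nes, {\it Fatou--Bieberbach domains with $C^\infty$-smooth boundary}, Ann. of Math. (2) {\bf 145} (1997), 365--377.

\bibitem{Wo} T. H. Wolff, {\it Plane harmonic measures live on sets of $\sigma$-finite length}, Ark. Mat. {\bf 31} (1993), 137--172.

\bibitem{Zd} A. Zdunik, {\it Parabolic orbifolds and the dimension of the maximal measure for rational maps}, Invent. Math. {\bf 99} (1990), 627--649.

\end{thebibliography}

\end{document}
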